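# Higher-Order Contraction Analysis with Exact Pole Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-order contraction analysis establishes the convergence of an $n$-th order nonlinear system from the coefficients of its virtual dynamics, with no search for a metric. The existing test uses only the norms of these coefficients. This paper extends it to use the location of the frozen poles as well, and computes exactly what arbitrarily fast variation can cost. The exact bounds hold for real scalar systems and for a class of vector systems with symmetric coefficients. In discrete time, poles in $|s|\le r$ allow growth by at most $r\cot(\pi/4n)$ per step. In continuous time, poles in $|s-c|\le r$ allow an exponent of at most $c+r/\sin(\pi/2n)$. A scalar system attains the first bound and a planar system the second. Applications to gain scheduling, observers and mechanics are given.

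## 1 Introduction

Contraction theory [1] studies a nonlinear system through the linear time-varying dynamics of its virtual displacements. For systems of order $n$, Lohmiller and Slotine [2] replaced the search for a metric by one scalar inequality in the norms of the coefficients. A designer, however, usually controls the *frozen poles*, that is, the roots of the characteristic polynomial at each state and time. Taking norms discards much of this information.

This paper proves a more general inequality, in which part of the dynamics is described by a disc containing its poles and only the remainder is bounded in norm. A disc of radius zero gives back the two main theorems of [2]. With no remainder, the resulting rates are the best possible for every $n$. For a disc of unit radius centered at the origin, the bounds on the growth factor (discrete time) or exponent (continuous time) are as follows.

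| | formula | $n=2$ | $n=3$ | $n=4$ | large $n$ |
|---|---|---|---|---|---|
| test of [2], both cases | $1/(2^{1/n}-1)$ | 2.41 | 3.85 | 5.29 | $1.44\,n$ |
| discrete time, exact | $\cot(\pi/4n)$ | 2.41 | 3.73 | 5.03 | $1.27\,n$ |
| continuous time, exact for vector systems | $1/\sin(\pi/2n)$ | 1.41 | 2 | 2.61 | $0.64\,n$ |

Section 2 recalls the test of [2] and related work. Section 3 derives the main results, in discrete and then in continuous time. Section 4 gives examples and an observer design, Section 5 treats Hamiltonian systems, and Section 6 concludes.

## 2 Contraction theory

Let $x\in\mathbb R^d$ obey a smooth difference or differential equation of order $n$. Along a trajectory, write its virtual dynamics as
$$T^n\delta x+A_{n-1}T^{n-1}\delta x+\dots+A_0\,\delta x=0. \tag{1}$$
In discrete time, $T$ is the forward shift. In continuous time, $T=\frac{d}{dt}-F$, where the matrix $F$ is ours to choose and may depend smoothly on state and time. Since $T^j$ equals $d^j/dt^j$ plus lower-order terms, $F$ determines the $A_j$. For $F=cI$ with $c$ constant, $s^nI+\sum_jA_js^j$ is the usual characteristic polynomial evaluated at $s+c$. The $A_j$ need only be measurable and locally bounded in time.

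We write $|\cdot|$ for the Euclidean norm and its induced matrix norm, and $\mu(F)$ for the largest eigenvalue of the symmetric part of $F$. Theorems 2 and 3 of [2] can then be stated together.

**Theorem 1** [2]. *Suppose that a constant $\lambda>0$ satisfies $\sum_{j<n}|A_j|\lambda^j\le\lambda^n$ at all times. Then $|\delta x|$ is bounded by a multiple of $\lambda^k$ in discrete time $k$, and by a multiple of $\exp\int_0^t(\mu(F)+\lambda)$ in continuous time.*

We call a system contracting if its virtual displacements decay exponentially, with constants that are uniform over trajectories and initial times. Integrating along a segment of initial conditions then gives the same decay for the distance between any two trajectories [1].

Stable frozen poles do not by themselves imply stability, even for autonomous difference equations [3]. Earlier work deals with this in several ways.

- The method of freezing [4] limits the speed of variation.
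- Levin's criteria [5, 6] allow any speed, but concern non-oscillatory scalar equations, such as those whose poles are real and separated by constants.
- In discrete time, the standard explicit test is $\sup_k\sum_j|A_j|<1$ (see e.g. [7]), which is of the type of Theorem 1.
- The circle criterion decides whether *two* companion matrices share a constant metric [8].
- Semidefinite programming bounds the growth of a given finite family numerically [9].
- Recently, Shima and Bullo [10] found the optimal constant-metric rates for $\dot x=G\nabla\mathcal H(x)$ with $G$ constant, where a single Hessian varies.

Here all $n$ coefficients vary at any speed, and the poles may be complex or multiple. To our knowledge, the exact rates for this problem at general order $n$ are new.

## 3 Higher-order contraction with confined poles

### 3.1 A change of coordinates

Set $\theta=\pi/2n$ and fix $r>0$. The polynomials
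$$p_m(s)=(s+r)^m(s-r)^{n-m},\qquad 0\le m\le n,$$
are a basis of the polynomials of degree at most $n$. A real monic matrix polynomial therefore has a unique expansion
$$S(s)=s^nI+\sum_{j<n}S_js^j=\sum_{m=0}^nW_m\,p_m(s),\qquad \sum_mW_m=I .$$
We call $S$ **$r$-confined** if every $W_m$ is symmetric positive semidefinite. The $W_m$ are affine in the $S_j$, so this is a convex condition that can be checked directly. By convention, $s^nI$ is the only $0$-confined polynomial.

**Lemma 1.** *$S$ is $r$-confined in each of the following cases.*

*(a) $d=1$, and the roots of $S$, real or complex, lie in $|s|\le r$.*

*(b) The $S_j$ are symmetric and commute, and the roots of $\det S$ lie in $|s|\le r$.*

*(c) The $S_j$ are symmetric, and for each real unit vector $e$ the roots of $e^TS(s)e$ lie in $|s|\le r$.*

*Proof.* Case (a) is due to Fam and Meditch [11]. For any root $\zeta$,
$$2r(s-\zeta)=(r-\zeta)(s+r)+(r+\zeta)(s-r),$$
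and both coefficients are nonnegative if $\zeta$ is real. For a conjugate pair,
$$4r^2(s-\zeta)(s-\bar\zeta)=|r-\zeta|^2(s+r)^2+2(r^2-|\zeta|^2)(s+r)(s-r)+|r+\zeta|^2(s-r)^2 .$$
Multiplying the factors gives (a). For (b), apply (a) in a common orthonormal eigenbasis. For (c), apply (a) to $e^TSe$, which gives $e^TW_me\ge0$. □

The lemma will be used at each instant separately, so the eigenbasis in (b) may move freely. We also need a weighted discrete Wirtinger inequality, of the kind introduced in [12].

**Lemma 2.** *If $\kappa>0$ and at least one of the real numbers $\eta_0,\dots,\eta_n$ is zero, then*
$$\sum_{j=1}^n\kappa^{-2j}\Big[2\eta_{j-1}\eta_j-\cos\theta\,\big(\kappa\,\eta_{j-1}^2+\kappa^{-1}\eta_j^2\big)\Big]\le0 .$$

*Proof.* With $\eta_j=\kappa^jz_j$, the claim becomes $\sum2z_{j-1}z_j\le\cos\theta\sum(z_{j-1}^2+z_j^2)$. Cut the sequence at a zero and reverse the left part. It then suffices to treat a sequence $z_0=0,z_1,\dots,z_l$ with $1\le l\le n$.

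Let $\varphi=\pi/2l$ and $\sigma_j=\sin j\varphi$. We have $2z_0z_1=0$ and
$$2z_{j-1}z_j\le\frac{\sigma_j}{\sigma_{j-1}}z_{j-1}^2+\frac{\sigma_{j-1}}{\sigma_j}z_j^2,\qquad 2\le j\le l .$$
After summation, the coefficient of $z_j^2$ is $(\sigma_{j-1}+\sigma_{j+1})/\sigma_j=2\cos\varphi$ for $1\le j<l$. That of $z_l^2$ is $\sigma_{l-1}/\sigma_l=\cos\varphi$. Finally $\cos\varphi\le\cos\theta$. □

Now split the coefficients of (1), at each instant, as
$$A_j=S_j+E_j,\qquad S\ \text{ $r$-confined}, \tag{2}$$
where the $E_j$ are arbitrary real matrices. Define
$$x_j=T^j\delta x,\qquad u=-\sum_{j<n}E_jx_j,\qquad y_m=p_m(T)\,\delta x,$$
$$v_j=(T+r)^{j-1}(T-r)^{n-j}\delta x,\qquad 1\le j\le n .$$
The vector $v=(v_1,\dots,v_n)$ is a constant invertible linear function of $X=(x_0,\dots,x_{n-1})$. Since $y_j=(T+r)v_j$ and $y_{j-1}=(T-r)v_j$, we have
$$2r\,v_j=y_j-y_{j-1},\qquad 2\,Tv_j=y_j+y_{j-1}. \tag{3}$$
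Equation (1) reads $\sum_mW_my_m=u$. As $\sum_mW_m=I$, this gives
$$y_l=u+\sum_mW_m(y_l-y_m),\qquad 0\le l\le n. \tag{4}$$

Define $n\times n$ matrices $C_0,\dots,C_n$ as follows. Given $\xi\in\mathbb R^n$ and $m$, the first two relations below determine $\eta_0,\dots,\eta_n$, and the third defines $C_m\xi$:
$$\eta_m=0,\qquad \eta_j-\eta_{j-1}=2r\,\xi_j,\qquad (C_m\xi)_j=\tfrac12(\eta_j+\eta_{j-1}). \tag{5}$$
The sequence $y_j-y_m$ is related to $v$ exactly as $\eta$ is to $\xi$. Hence (3) and (4) yield
$$Tv=\mathbf C\,v+\mathbf 1\otimes u,\qquad \mathbf C=\sum_mC_m\otimes W_m, \tag{6}$$
where $\mathbf 1=(1,\dots,1)^T$. They also yield
$$y_l-u=2r\sum_{j\le l}\Big(\sum_{m<j}W_m\Big)v_j-2r\sum_{j>l}\Big(\sum_{m\ge j}W_m\Big)v_j .$$
Every partial sum of the $W_m$ has norm at most one, and $x_n=2^{-n}\sum_l\binom nl y_l$ is a convex combination of the $y_l$. Therefore
$$|x_n-u|\le2r\sum_j|v_j| . \tag{7}$$

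### 3.2 The discrete-time case

Let $\lambda_0=r\cot(\theta/2)$. By (5) and Lemma 2 with $\kappa=1$,
$$\frac{|C_m\xi|^2}{|\xi|^2}=r^2\,\frac{\sum(\eta_j+\eta_{j-1})^2}{\sum(\eta_j-\eta_{j-1})^2}\le r^2\,\frac{1+\cos\theta}{1-\cos\theta}=\lambda_0^2 .$$
To pass to $\mathbf C$ we use Naimark's dilation. The map $Jv=\big((I\otimes W_m^{1/2})v\big)_{m=0}^n$ is an isometry, and $\mathbf C=J^T\operatorname{diag}(C_m\otimes I)\,J$. Thus $|\mathbf C|\le\lambda_0$. When $E=0$, the identity metric in the coordinates $v$ is all that is needed.

To include the remainder, put $Z=2r\sqrt n\,|v|$, and let a superscript $+$ denote the next time step. Convexity of the tangent gives $\tan(\pi/4n)\le1/n$, so $nr\le\lambda_0$. From (6) and (7),
$$|x_n-u|\le Z,\qquad Z^+\le\lambda_0Z+2\lambda_0|u| .$$
For $\lambda\ge\lambda_0$, set $q=(\lambda-\lambda_0)/(\lambda+\lambda_0)$ and introduce the norm
$$\|X\|=\max\Big\{|x_0|,\ \frac{|x_1|}{\lambda},\ \dots,\ \frac{|x_{n-1}|}{\lambda^{n-1}},\ \frac{Z}{(1-q)\lambda^n}\Big\}. \tag{8}$$
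If $\sum_j|E_j|\lambda^j\le q\lambda^n$, then
$$|u|\le q\lambda^n\|X\|,\qquad |x_n|\le|u|+Z\le\lambda^n\|X\| . \tag{9}$$
Since $x_j^+=x_{j+1}$, each of the first $n$ entries of (8) is at most $\lambda\|X\|$ one step later. The last entry is then at most
$$\Big(\lambda_0+\frac{2\lambda_0q}{1-q}\Big)\|X\|=\lambda\|X\| .$$
For $r=0$ we have $q=1$ and $x_n=u$, and the same argument applies with the last entry of (8) omitted.

It remains to see that $\lambda_0$ is attained. Define $\xi^c_j=\cos(j-\frac12)\theta$ and $\xi^s_j=\sin(j-\frac12)\theta$. In (5), take $\eta_j=\sin j\theta$ for $m=0$, and $\eta_j=\cos j\theta$ for $m=n$. This gives
$$C_0\,\xi^c=\lambda_0\,\xi^s,\qquad C_n\,\xi^s=-\lambda_0\,\xi^c .$$
The scalar system that alternates between $p_0$ and $p_n$ thus multiplies $v=\xi^c$ by $-\lambda_0^2$ every two steps. We have proved:

**Theorem 2.** *Consider (1) in discrete time, with the splitting (2) for a constant $r\ge0$, and let*
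$$\lambda_0=r\cot\frac{\pi}{4n}.$$
*If a positive constant $\lambda\ge\lambda_0$ satisfies at every step the characteristic inequality*
$$\sum_{j<n}|E_j|\,\lambda^j\ \le\ \lambda^n\,\frac{\lambda-\lambda_0}{\lambda+\lambda_0},$$
*then $\|X_{k+1}\|\le\lambda\|X_k\|$. The system is contracting if this holds along all trajectories with one $\lambda<1$.*

*For $E=0$ one may take $\lambda=\lambda_0$. This rate is attained by a scalar system of period two.*

The case $r=0$ is the discrete half of Theorem 1. By Lemma 1(a), the case $E=0$ says that the real $n\times n$ companion matrices with spectrum in $|s|\le r$ have joint spectral radius exactly $r\cot(\pi/4n)$.

**Example 3.1.** Consider a real scalar equation $x_{k+n}=f(x_k,\dots,x_{k+n-1},k)$. By Theorem 2, it is globally contracting if its frozen poles everywhere satisfy
$$|s|\le r<\tan\frac{\pi}{4n}.$$
This radius cannot be enlarged, even for smooth autonomous equations. To see this, take $\tan(\pi/4n)<r'<r$. Let $\mathcal G$ be the set of gradients $g$ for which $s^n-\sum_jg_js^j$ has all its roots in $|s|<r$. It is open, and scaling the roots shows that it is path-connected.

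Start from $x_{k+n}=\varepsilon x_{k+n-1}$ with $0<\varepsilon<\min(r,1)$. This equation maps the state $Y_l=\varepsilon^{-l}(1,\varepsilon,\dots,\varepsilon^{n-1})$ to $Y_{l-1}$. Suppose $f$ is affine near $Y_l$ with gradient $g$, and add to it
$$\chi\big((Y-Y_l)/h\big)\,(g'-g)^T(Y-Y_l),$$
where $\chi$ is a fixed bump function equal to one near $0$, and $h$ is small. The value $f(Y_l)$ is unchanged, and $f$ is now affine near $Y_l$ with gradient $g'$. Elsewhere the gradient moves by at most a constant times $|g'-g|$, with a constant independent of $h$.

Finitely many such steps along a path in $\mathcal G$ let us prescribe $\nabla f(Y_l)\in\mathcal G$ while keeping $\nabla f\in\mathcal G$ everywhere. Do this in disjoint small balls around $Y_1,Y_2,\dots$, alternating between the polynomials $(s-r')^n$ and $(s+r')^n$. Virtual displacements then grow at the rate $r'\cot(\pi/4n)>1$ along arbitrarily long pieces of trajectory. The system is therefore not contracting. □

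For large $n$ the critical radius is about $\pi/4n$. The same constant $\pi/4$, with the same alternating extremal pattern, occurs in Schoenberg's theorem on real zeros of successive derivatives of entire functions [13].

### 3.3 The continuous-time case

Let $n\ge2$, and now set
$$\lambda_0=\frac r{\sin\theta},\qquad \kappa=\frac{1+\sin\theta}{\cos\theta},\qquad w_j=\kappa^{n+1-2j},\qquad |v|_M^2=\sum_jw_j|v_j|^2,$$
with $M=\operatorname{diag}(w_j)$. Note that $\kappa^{\pm1}\cos\theta=1\pm\sin\theta$. By (5),
$$
\begin{aligned}
4r\sin\theta\,\big[\xi_j(C_m\xi)_j-\lambda_0\xi_j^2\big]&=\sin\theta\,(\eta_j^2-\eta_{j-1}^2)-(\eta_j-\eta_{j-1})^2\\
&=2\eta_{j-1}\eta_j-\cos\theta\,(\kappa\,\eta_{j-1}^2+\kappa^{-1}\eta_j^2).
\end{aligned}
$$
Lemma 2 therefore gives $MC_m+C_m^TM\preceq2\lambda_0M$ for every $m$. Taking Kronecker products with $W_m\succeq0$ and summing,
$$(M\otimes I)\,\mathbf C+\mathbf C^T(M\otimes I)\preceq2\lambda_0\,M\otimes I . \tag{10}$$
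Let $w=\sum_jw_j$, which also equals $\sum_jw_j^{-1}$. Since $\dot v_j=Fv_j+Tv_j$, (6) and (10) give, almost everywhere,
$$\frac d{dt}|v|_M\le(\mu(F)+\lambda_0)\,|v|_M+\sqrt w\,|u| . \tag{11}$$

We next bound $w$ uniformly in $n$. From $\kappa-\kappa^{-1}=2\tan\theta$,
$$2rw/\lambda_0=\cos\theta\,(\kappa^n-\kappa^{-n}).$$
This equals $4$ for $n=2$ and $13/3$ for $n=3$. The quantity $n\ln\kappa=\frac{\pi}{2\theta}\int_0^\theta\sec\varphi\,d\varphi$ increases with $\theta$. So for $n\ge4$, $\kappa^n-\kappa^{-n}$ is at most its value at $n=4$, namely
$$8\sin\tfrac\pi8\,\big(1+\sin^2\tfrac\pi8\big)\big/\cos^4\tfrac\pi8<4.82 .$$
In all cases $2rw\le5\lambda_0$.

Put $Z=2r\sqrt w\,|v|_M$. By (7), Cauchy–Schwarz and (11),
$$|x_n-u|\le Z,\qquad \dot Z\le(\mu(F)+\lambda_0)Z+5\lambda_0|u| .$$
Use the norm (8) with this $Z$ and with $q=(\lambda-\lambda_0)/(\lambda+4\lambda_0)$, so that $\lambda_0+5\lambda_0q/(1-q)=\lambda$. If $\sum_j|E_j|\lambda^j\le q\lambda^n$, then (9) holds as before. Since $\dot x_j=Fx_j+x_{j+1}$, each entry $g$ of (8) satisfies
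$$\dot g\le\mu(F)\,g+\lambda\|X\|$$
almost everywhere. Multiply by $e^{-\int_0^t\mu(F)}$, integrate, and take the maximum over the entries. The function $N(t)=e^{-\int_0^t\mu(F)}\|X(t)\|$ then obeys $N(t)\le N(0)+\lambda\int_0^tN$, and Gronwall's lemma gives $N(t)\le e^{\lambda t}N(0)$. For $r=0$, again omit the last entry of (8).

To show that $\lambda_0$ is attained, take $F=cI$ and identify $\mathbb R^2$ with $\mathbb C$. Let
$$s_*=\frac{r(1+\mathrm i\cos\theta)}{\sin\theta},\qquad\text{so that}\qquad \frac{s_*-r}{s_*+r}=\frac{\kappa^{-1}+\mathrm i}{\kappa+\mathrm i}=\kappa^{-1}e^{\mathrm i\theta}. \tag{12}$$
Then $p_0(s_*)/p_n(s_*)$ is purely imaginary. For $\delta x=e^{(c+s_*)t}$, the plane vectors $y_0(t)$ and $y_n(t)$ are therefore always orthogonal. Let $\Pi(t)$ be the orthogonal projector onto the line through $y_n(t)$. Then $\Pi y_0+(I-\Pi)y_n=0$, so $\delta x$ solves (1) with $E=0$ and
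$$S(s)=\Pi\,p_0(s)+(I-\Pi)\,p_n(s)=\big(sI-r(2\Pi(t)-I)\big)^n . \tag{13}$$
These coefficients are smooth and periodic, and they fall under Lemma 1(b). The exponent of $\delta x$ is $c+\operatorname{Re}s_*=c+\lambda_0$. Adding decoupled coordinates gives an example in any dimension $d\ge2$.

Finally, suppose a constant metric gave a smaller exponent for both scalar systems $p_0$ and $p_n$. By the step leading to (10), it would give one for (13), which is impossible. This necessary condition can also be read from the two-system criterion [8]. The content of (10) is that the whole disc costs no more than these two systems. We have proved:

**Theorem 3.** *Consider (1) in continuous time with $n\ge2$, with the splitting (2) for a constant $r\ge0$, and let*
$$\lambda_0=\frac{r}{\sin(\pi/2n)} .$$
*If a positive constant $\lambda\ge\lambda_0$ satisfies at all times the characteristic inequality*
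$$\sum_{j<n}|E_j|\,\lambda^j\ \le\ \lambda^n\,\frac{\lambda-\lambda_0}{\lambda+4\lambda_0},$$
*then $\|X(t)\|\le\|X(0)\|\exp\int_0^t(\mu(F)+\lambda)$.*

*For $E=0$ the estimate holds with $\lambda=\lambda_0$, in the metric $\sum_j\kappa^{n+1-2j}|v_j|^2$. For $F=cI$, the exponent $c+\lambda_0$ is attained in every dimension $d\ge2$. For $d=1$ it is the best exponent that a common constant metric can certify.*

The case $r=0$ is the continuous half of Theorem 1. The case $E=0$ has a geometric reading, since $c+\lambda_0<0$ says that the disc $|s-c|\le r$ lies in the sector $|\arg(-s)|<\pi/2n$.

> *A system that is scalar, or has commuting symmetric coefficients at each instant, is contracting if its frozen poles stay in a fixed disc, centered on the real axis, inside the $\pm90^\circ/n$ sector of the left half-plane. For $d\ge2$, no other disc centered on the real axis has this property.*

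For $n=2$, this angle is the $\pm45^\circ$ met in the examples of [2].

## 4 Examples and Applications

### 4.1 Some examples

**Example 4.1.** Consider gain-scheduled pole placement, with tracking error dynamics
$$\sum_{j=0}^n\binom nj\,\Omega(t)^{n-j}x^{(j)}=0,\qquad 0\prec\beta I\preceq\Omega(t)=\Omega(t)^T\preceq\alpha I .$$
Take $c=-(\alpha+\beta)/2$ and $r=(\alpha-\beta)/2$. By Lemma 1(b) and Theorem 3, the system contracts under every schedule if
$$\frac\alpha\beta<\frac{1+\sin(\pi/2n)}{1-\sin(\pi/2n)} . \tag{14}$$
By (13), this condition is also necessary when $d\ge2$.

In comparison, Theorem 1 applied to $(s\pm r)^n$ requires $(\lambda+r)^n\le2\lambda^n$, that is, $\lambda\ge r/(2^{1/n}-1)$. Replacing $F=cI$ by $(c+h)I$ replaces $r$ by $r+|h|$ and does not help. The admissible ratio is then $2^{1/n}/(2-2^{1/n})$. Condition (14) raises it from $2.41$ to $5.83$ for $n=2$, and from $1.70$ to $3$ for $n=3$.

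Now let $n=3$, $\beta=1$, $\alpha=2$, and add a force $g(x,t)$ whose Jacobian need not be symmetric. Here $c=-3/2$ and $\lambda_0=1$. Letting $\lambda$ approach $3/2$, Theorem 3 gives contraction whenever $\sup|\partial g/\partial x|<27/88$. Theorem 1 with a constant scalar $F$ fails for this range of $\Omega$ even when $g=0$. □

**Example 4.2.** The poles of a sampled system usually lie in a disc $|z-c|\le r$ with real $c\ne0$. Let $n\ge2$, take $T$ to be the forward shift minus $c$, and assume (2) with $E=0$. The algebra of Section 3.1 is unchanged, so $v^+=(cI+\mathbf C)v$. We claim that the growth per step is at most
$$\rho=\frac r{\sin\theta}+\sqrt{c^2+r^2\cot^2\theta},$$
and that this value is attained for $d\ge2$.

Put $a=c-r$ and $b=c+r$. Then $\rho>\max(|a|,|b|)$ and $(\rho^2-ab)\sin\theta=2r\rho$. Hence
$$(\rho^2-a^2)(\rho^2-b^2)=(\rho^2-ab)^2-4r^2\rho^2=(\rho^2-ab)^2\cos^2\theta .$$
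With $\kappa^2=(\rho^2-a^2)/(\rho^2-b^2)$, (5) gives
$$
\begin{aligned}
4r^2\big[(c\xi+C_m\xi)_j^2-\rho^2\xi_j^2\big]&=(b\eta_j-a\eta_{j-1})^2-\rho^2(\eta_j-\eta_{j-1})^2\\
&=(\rho^2-ab)\big[2\eta_{j-1}\eta_j-\cos\theta\,(\kappa\,\eta_{j-1}^2+\kappa^{-1}\eta_j^2)\big].
\end{aligned}
$$
By Lemma 2, each $cI+C_m$ has norm at most $\rho$ for the weights $\kappa^{-2j}$. The dilation of Section 3.2 extends this to $cI+\mathbf C$.

For attainment, consider the circle through $a$ and $b$ with center $c+\mathrm ir\cot\theta$. Its farthest point $z_*$ from the origin has modulus $\rho$ and lies in the upper half-plane. By the inscribed angle theorem, $(z_*-b)/(z_*-a)$ has argument $\theta$. The construction (13) therefore applies to $\delta x_k=z_*^k$. □

**Example 4.3.** The growth of $\lambda_0$ with $n$ in Theorem 3 is unavoidable even for scalar systems with real poles. Let $n\ge3$ and $F=0$, and replace $\theta$ by $\pi/n$ in (12) and in $\kappa$. This gives a point $s'$ with real part $r/\sin(\pi/n)$ and with $p_0(s')/p_n(s')<0$. So $s'$ is a root of $\tau p_0+(1-\tau)p_n$ for some $0<\tau<1$.

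Switch between $p_0$ and $p_n$ with period $h$ and duty ratio $\tau$. The monodromy matrix is $I+h(\tau C_0+(1-\tau)C_n)+O(h^2)$, which has an eigenvalue $1+hs'+o(h)$. The worst scalar exponent therefore lies between
$$\frac r{\sin(\pi/n)}\qquad\text{and}\qquad\frac r{\sin(\pi/2n)},$$
two numbers whose ratio is less than $2$.

The monodromy matrix depends continuously on the coefficients in $L^1$. Exponents above $r$ thus also occur for $(s-\zeta(t))^n$ with smooth periodic $\zeta(t)\in[-r,r]$. In particular, an upper bound on real frozen poles need not bound the exponent, contrary to the statement in [14]. □

**Example 4.4.** For vector systems, symmetry and the roots of $\det S$ alone give no bound, so a hypothesis such as confinement is needed. In discrete time, take an orthonormal frame $e_1,e_2$ of $\mathbb R^2$ and set
$$A_1=-h(e_1e_2^T+e_2e_1^T),\qquad A_0=h^2e_2e_2^T .$$
Then $\det(s^2I+A_1s+A_0)=s^4$ for every $h$. At each step, point $e_2$ along $\delta x_k$. One of the two signs of $e_1$ then gives $|\delta x_{k+2}|\ge h^2|\delta x_k|$. □

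### 4.2 Observer design

Consider the plant $\dot z_j=z_{j+1}+a_j(z_1,t)$ for $1\le j\le n$, with $z_{n+1}=0$ and $z_1$ measured. Take the observer
$$\dot{\hat z}_j=\hat z_{j+1}+a_j(z_1,t)+L_j(t)\,(z_1-\hat z_1),\qquad \hat z_{n+1}=0,$$
with symmetric gains $L_j$. The transpose of its Jacobian $B(t)$ is a block companion matrix of $L(s)=s^nI+L_1s^{n-1}+\dots+L_n$.

Suppose that $L(s+c)$ is always $r$-confined. Then (10), written in companion coordinates, gives a constant $P\succ0$ with $PB^T+BP\preceq2(c+\lambda_0)P$. Multiplying by $P^{-1}$ on both sides,
$$B^TP^{-1}+P^{-1}B\preceq2(c+\lambda_0)P^{-1}.$$
If $c+\lambda_0<0$, the observer contracts. The plant state is one of its trajectories, so the estimate converges exponentially. For instance, with $L_j=\binom nj\Omega(t)^j$, the bandwidth $\Omega$ may be switched at will within any range satisfying (14).

## 5 Hamiltonian systems

Consider a mechanical system
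$$\nabla_t\dot x=-D\dot x-\operatorname{grad}U(x,t),$$
where covariant derivatives, gradients and norms refer to the inertia tensor. As in [2], the damping $D$ is covariantly constant in $x$. We take it self-adjoint and allow it to vary arbitrarily in time. The virtual dynamics is the damped Jacobi equation
$$\nabla_t^2\delta x+D\,\nabla_t\delta x+K\,\delta x=0,\qquad K\delta x=\nabla_{\delta x}\operatorname{grad}U+R(\delta x,\dot x)\dot x,$$
where $R$ is the curvature tensor. In an orthonormal frame parallel along the trajectory, this is an ordinary second-order equation with symmetric coefficients.

For constants $\alpha>\beta>0$, expand
$$s^2I+Ds+K=W_0(s+\beta)^2+W_1(s+\alpha)(s+\beta)+W_2(s+\alpha)^2 .$$
Setting $s=-\alpha$ and $s=-\beta$ determines $W_0$ and $W_2$, and $W_1=I-W_0-W_2$. Up to the factor $(\alpha-\beta)^2$, these are the three matrices in (15) below. Theorem 3, with $n=2$, $\kappa=\sqrt2+1$, and $c,r$ as in Example 4.1, now gives:

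**Theorem 4.** *Suppose that, along a trajectory,*
$$\alpha^2I-\alpha D+K\succeq0,\qquad \beta^2I-\beta D+K\succeq0,\qquad (\alpha+\beta)D-2K-2\alpha\beta I\succeq0 . \tag{15}$$
*Then the function*
$$V=(\sqrt2+1)\,|\nabla_t\delta x+\beta\,\delta x|^2+(\sqrt2-1)\,|\nabla_t\delta x+\alpha\,\delta x|^2$$
*satisfies $\dot V\le-\big(\alpha+\beta-\sqrt2(\alpha-\beta)\big)V$. Virtual displacements thus decay exponentially if $\alpha/\beta<3+2\sqrt2$.*

The matrices $D$ and $K$ need not commute, and their time derivatives do not appear. The choice $F=-D/2$ in Theorem 1 would instead involve $\dot D$.

**Example 5.1.** A unit mass in the plane is held by a critically damped variable impedance, $D=2\Omega(t)$ and $K=\Omega(t)^2$, with $\Omega$ symmetric positive definite. Suppose the eigenvalues of the stiffness $K$ may range over $[k_{\min},k_{\max}]$. By Theorem 4 and (13), the motion is contracting under every schedule if and only if
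$$k_{\max}/k_{\min}<(3+2\sqrt2)^2\approx34 .$$
Theorem 1 with a constant scalar $F$ allows a ratio of about $5.8$. □

## 6 Concluding remarks

The coordinates $v_j$ reduce a whole disc of frozen poles to one Wirtinger inequality. This gives characteristic inequalities that contain those of [2], and explicit metrics whose rates are attained at every order.

Two questions are left open. For scalar continuous-time systems of general order, Theorem 3 is optimal among constant metrics, but Example 4.3 locates the true worst exponent only within a factor of two. Also, the factors multiplying $\lambda^n$ in Theorems 2 and 3 are not claimed to be optimal when both $r$ and $E$ are nonzero.
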